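\documentclass[aps,12pt,final,notitlepage,oneside,onecolumn,%
nobibnotes,nofootinbib,noshowpacs,centertags]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newenvironment{pf}{\par\noindent\emph{Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\im}{\mathrm{im\,}}

\begin{document}

\title{THE FIRST TERM OF THE SYMPLECTIC SPECTRAL SEQUENCE:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self--contained proof is given of the theorem of Di~Pietro and
Vinogradov that describes the first term of the symplectic spectral sequence
by an exact sequence. It rests on one elementary identity in the exterior
algebra and on the cohomology sequence of a pair. As an application, a
stabilization criterion is obtained and the characterization of harmonic
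manifolds is recovered. The announced stabilization at the second term for
closed manifolds is shown to hold up to dimension $6$ and to fail in every
higher even dimension.
\end{abstract}
\maketitle

Let $\Lambda$ be the de Rham complex of a symplectic manifold $(M,\Omega)$ of
dimension $2n$, compact or not. The forms with zero restriction to every
Lagrangian submanifold make up an ideal $\Lambda_{\mathcal L}$. Its powers
$F^p$ are subcomplexes, and the filtration $\Lambda=F^0\supset F^1\supset\cdots$
defines the \emph{symplectic spectral sequence} $\{E_r^{p,q},d_r^{p,q}\}$ of
Di~Pietro and Vinogradov. Their main result, \cite[Theorem~1]{DV}, places each
column of $E_1$ in an exact sequence with the de Rham cohomology of $M$. It is
Theorem~\ref{main} below.

The note \cite{DV} contains no proofs. The closest earlier treatment is that of
L\^e and Van\v zura \cite{LV}, which also covers locally conformal symplectic
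manifolds. It is built on the $\mathfrak{sl}_2$--action on forms, the
Hodge--Lepage expansion and the resulting splitting of $d$. Related sequences,
which agree with this one below the middle degree and continue differently, are
due to Eastwood \cite{Eas} and to Tsai, Tseng and Yau \cite{TTY}. The delicate
place is the middle degree, where multiplication by $\Omega$ ceases to be
injective.

Two simplifications are made here. First, all the necessary linear algebra,
including the description of $\Lambda_{\mathcal L}$, is drawn from the single
identity (\ref{id}). No representation theory, star operator or splitting of
$d$ enters the proof of Theorem~\ref{main}. Second, we compute the cohomology of
the ideals $F^p$ themselves. The whole sequence, with its exceptional right end,
then becomes the cohomology sequence of the pair $(F^p,F^{p+1})$, so that no
term needs a separate check of exactness. Passing to such pairs is a standard
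device \cite{Mas}; for the contact ideal and $p=0$ see \cite[\S1.1]{BGG}. The
proof occupies the first three sections, and the last one contains applications.

\section{Notations and preliminaries}

We follow the notation of \cite{DV} and write $H^k$ for $H^k(M)$. Spaces of
negative degree are zero, and the sign $\wedge$ between forms is omitted. Let
$\Gamma$ be the algebra isomorphism from multivectors to forms that extends
$v\mapsto\Omega(v,\cdot)$, and let $P=\Gamma^{-1}\Omega$. Put
$$\top\omega=\Omega\,\omega,\qquad \bot\omega=\omega(P\wedge\,\cdot\,).$$
The forms in $\Lambda_\epsilon=\ker\bot$ are said to be \emph{effective}. The
operator $\top$ commutes with $d$, and $\tau$ denotes the map it induces on
classes of forms.

The two propositions below are classical (cf.\ \cite[Proposition~1.1]{BGG} and
\cite[Ch.~VIII, \S13]{Bou}), but we prove them in full. They are pointwise
statements. Indeed, by the Darboux theorem, $\top^p$ and $\bot$ are bundle maps
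of constant rank, and every isotropic subspace of a tangent space is tangent to
some Lagrangian submanifold. So in this section we work in the exterior algebra
at one point.

Let $W^k$ be the span of the \emph{isotropic monomials}
$\Gamma(v_1\wedge\dots\wedge v_k)$, where all $\Omega(v_i,v_j)=0$, and let
$W=\bigoplus_{k\ge0}W^k$, with $W^0=\mathbb R$. A nonzero isotropic monomial is
equal to $x_1\cdots x_k$ in a suitable basis of covectors for which
$\Omega=\sum_{j=1}^n x_jy_j$. Only the $n-k$ summands with $j>k$ survive
multiplication by this monomial. Hence
\begin{equation}\label{van}
\top^pW^k=0,\qquad\text{if } k+p>n.
\end{equation}

\begin{proposition}\label{span}
$\Lambda=W+\top\Lambda$.
\end{proposition}

\begin{pf}
The right-hand side contains $1$, so it suffices to show that it is stable under
multiplication by covectors. The product of $x_1\cdots x_k$ with any $x_j$, or
with $y_j$ for $j>k$, is an isotropic monomial. By symmetry only $y_1$, with
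$k\geq1$, remains. Put $w=x_2\cdots x_k$. Then
\begin{equation}\label{id}
(n-k+1)\,x_1y_1w=\Omega\,w+\sum_{j>k}
\bigl[(x_1+x_j)(y_1-y_j)+x_1y_j-x_jy_1\bigr]w,
\end{equation}
because the bracket equals $x_1y_1-x_jy_j$. Each of the three terms of the
bracket, multiplied by $w$, is an isotropic monomial.
\end{pf}

\begin{proposition}\label{lin}
Let $p\geq0$.
\begin{enumerate}
\item[(a)] $\top^p\colon\Lambda^k\to\Lambda^{k+2p}$ is surjective for
$k\geq n-p$ and injective for $k\leq n-p$.
\item[(b)] $\Lambda_{\mathcal L}=\top\Lambda$.
\item[(c)] A form $\omega\in\Lambda^{n-p+1}$ is effective iff $\top^p\omega=0$.
\end{enumerate}
\end{proposition}

\begin{pf}
(a) Iterating Proposition~\ref{span} gives
$\Lambda=W+\top W+\dots+\top^{p-1}W+\top^p\Lambda$. By (\ref{van}), $\top^iW$ is
zero in degrees above $n+i$, so only the last summand is present in degrees
$\geq n+p$. This is surjectivity. For $k\leq n$ the surjection
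$\top^{n-k}\colon\Lambda^k\to\Lambda^{2n-k}$ is bijective by dimension, and
injectivity follows.

(b) Consider the pairing $\langle\omega,\eta\rangle=\omega(\Gamma^{-1}\eta)$. In
each degree it is nondegenerate and either symmetric or skew. Denote orthogonal
complements by ${}^\circ$. By definition
$\top\Lambda\subset\Lambda_{\mathcal L}=W^\circ$, while Proposition~\ref{span}
gives $\dim\top\Lambda\geq\dim\Lambda-\dim W=\dim W^\circ$.

(c) By definition $\langle\bot\omega,\eta\rangle=\langle\omega,\top\eta\rangle$,
so $\Lambda_\epsilon=(\top\Lambda)^\circ=W^{\circ\circ}=W$. Thus $\top^p$ kills
effective forms of degree $n-p+1$, by (\ref{van}). Conversely, if it kills
$\omega=w+\top\eta$, where $w\in W^{n-p+1}$ and $\eta\in\Lambda^{n-p-1}$, then
$\top^{p+1}\eta=0$, and $\eta=0$ by (a).
\end{pf}

\section{The filtration and the term $E_0$}

By Proposition~\ref{lin}, $F^p=\top^p\Lambda$, and $F^p$ contains all forms of
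degree $\geq n+p$. In particular, $F^{n+1}=0$, and
$E_0^{p,q}=(F^p/F^{p+1})^{p+q}$ is zero unless $0\leq p\leq q\leq n$. Put
$$C^k=\{\omega\in\Lambda^k\mid d\omega\in\Lambda_\epsilon\}\,/\,d\Lambda^{k-1},$$
so that $H^k\subset C^k$.

\begin{proposition}\label{HF}
For $p\geq0$,
$$H^{p+q}(F^p)\cong
\begin{cases}
H^{q-p}, & q<n,\\
C^{n-p}, & q=n,\\
H^{p+q}, & q>n.
\end{cases}$$
In the first two cases $[\top^p\omega]$ corresponds to $[\omega]$. In the third
the isomorphism is induced by the inclusion $F^p\subset\Lambda$.
\end{proposition}

\begin{pf}
By Proposition~\ref{lin}(a), in degrees $\leq n+p$ the complex $F^p$ is a copy
of $\Lambda$ shifted by $\top^p$, and in degrees $\geq n+p$ it is $\Lambda$
itself. This settles the cases $q\neq n$. In degree $n+p$, a form $\top^p\omega$
is a coboundary in $F^p$ iff $\omega$ is exact. It is a cocycle iff
$\top^pd\omega=0$, that is, iff $d\omega$ is effective, by
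Proposition~\ref{lin}(c).
\end{pf}

\section{The term $E_1$}

The homomorphisms of \cite{DV} are given on representatives by
$$\phi_{p,q}[\omega]=[\top^p\omega],\qquad \psi_{p,q}[\top^p\rho]=[\eta].$$
Here $d\rho=\top\eta$ if $q<n$. If $q=n$, this equality is understood modulo
effective forms. That these maps are well defined is a by-product of the proof
below.

\begin{theorem}\label{main}
For every symplectic manifold and every $0\leq p\leq n$, the sequence
\begin{equation*}
\cdots\to H^{q-p}\xrightarrow{\phi_{p,q}}E_1^{p,q}
\xrightarrow{\psi_{p,q}}H^{q-p-1}\xrightarrow{\ \tau\ }H^{q-p+1}
\xrightarrow{\phi_{p,q+1}}E_1^{p,q+1}\to\cdots,
\end{equation*}
which starts with a zero followed by $\phi_{p,p}$ and terminates with
\begin{equation*}
\cdots\to H^{n-p-2}\xrightarrow{\ \tau\ }C^{n-p}
\xrightarrow{\phi_{p,n}}E_1^{p,n}\xrightarrow{\psi_{p,n}}C^{n-p-1}
\xrightarrow{\tau^{p+1}}H^{n+p+1}\to0,
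\end{equation*}
is exact.
\end{theorem}

\begin{pf}
Since $E_1^{p,q}=H^{p+q}(F^p/F^{p+1})$, the pair $(F^p,F^{p+1})$ has the exact
sequence
\begin{equation}\label{pair}
\cdots\to H^{p+q}(F^p)\xrightarrow{\ j\ }E_1^{p,q}
\xrightarrow{\ \partial\ }H^{p+q+1}(F^{p+1})
\xrightarrow{\ i\ }H^{p+q+1}(F^p)\to\cdots.
\end{equation}
Take its part between $H^{2p}(F^{p+1})=0$ and $E_1^{p,n+1}=0$.
Proposition~\ref{HF} turns the terms into those of the statement, and it turns
$j$ into $\phi_{p,q}$. The map $i$ sends $[\top^{p+1}\eta]$ to
$[\top^p(\top\eta)]$, so it becomes $\tau$ for $q<n$ and $\tau^{p+1}$ for $q=n$.
Finally, $\partial[\top^p\rho]=[\top^{p+1}\eta]$, where
$\top^p(d\rho-\top\eta)=0$. By Proposition~\ref{lin}, this equation says that
$d\rho-\top\eta$ is zero if $q<n$, and effective if $q=n$. So $\partial$ becomes
$\psi_{p,q}$.
\end{pf}

\section{Stabilization theorems}

Proposition~\ref{HF} also determines when the spectral sequence stabilizes. We
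write $E_r=E_\infty$ if $d_s=0$ for all $s\geq r$.

\begin{theorem}\label{stab}
Let $r\geq2$. Then $E_r=E_\infty$ iff
\begin{equation}\label{crit}
\tau^pa=0\ \Longrightarrow\ \tau^{r-1}a=0
\qquad\text{whenever } a\in H^k,\ \ r\leq p\leq n+1-k-r.
\end{equation}
For $r=1$ this condition is necessary.
\end{theorem}

\begin{pf}
Let $\beta\in F^l$ and $d\beta\in F^{l+s}$. By the definition of $d_s$, it kills
the class of $\beta$ iff $d\beta\in dF^{l+1}+F^{l+s+1}$. As the filtration is
finite, it follows that $E_r=E_\infty$ iff $dF^l\cap F^{l+r}\subset dF^{l+1}$
for all $l\geq0$. Equivalently, for all $p\geq r$, each exact form
$\alpha\in F^p$ must have zero class in $H(F^{p-r+1})$.

Let $\alpha=\top^p\omega$, where $\omega\in\Lambda^k$. If $k+p+r-1>n$, the
requirement holds by the third case of Proposition~\ref{HF}. Suppose that
$k+p+r-1\leq n$. If $\omega$ is closed and $a=[\omega]$, then exactness of
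$\alpha$ means $\tau^pa=0$, and Proposition~\ref{HF} identifies the class of
$\alpha$ in $H(F^{p-r+1})$ with $\tau^{r-1}a$. So (\ref{crit}) is necessary. For
$r\geq2$ it is sufficient, since then $k+p<n$, and $\top^pd\omega=0$ forces
$d\omega=0$.
\end{pf}

The next statement contains Theorems 2 and 3 of \cite{DV}.

\begin{corollary}
Let $t\geq1$ be the least integer for which $\Omega^t$ is exact, and let $E_s$,
$s\geq1$, be the first stable term. Then
$$t+1-\max\{0,\,2t-n-1\}\leq s\leq t+1.$$
If $t=1$, then $E_2^{0,q}\cong H^q$ for $q\leq n$, $E_2^{p,n}\cong H^{n+p}$ for
$p\geq0$, and all other $E_2^{p,q}$ vanish.
\end{corollary}

\begin{pf}
Condition (\ref{crit}) holds for $r=t+1$, because $\tau^t=0$. The lower bound
reads $s>r$, where $r=\min\{t,n+1-t\}$. It is trivial if $r=0$, and otherwise
(\ref{crit}) fails for $a=1$, $p=t$. If $t=1$ and $p\geq1$, then the image of
$H^m(F^p)$ in $H^m$ is zero for $m<n+p$, by Proposition~\ref{HF}, and is all of
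$H^m$ for $m\geq n+p$. This determines $E_2=E_\infty$.
\end{pf}

Theorem 4 of \cite{DV} asserts that $E_2=E_\infty$ for all closed $M$. This is
true if $n\leq3$. Indeed, the only instance of (\ref{crit}) with $r=2$ is then
$n=3$, $k=0$, $p=2$, and $\tau^2$ is injective on $H^0$ in that case. For
$n\geq4$ the assertion is false.

\begin{example}\rm
Give $\mathbb R^6$ the group law
$v\cdot u=v+u-(0,0,0,v_1u_2,v_1u_3,v_2u_3)$. The left-invariant coframe
$$\theta_i=du_i\ \ (i\leq3),\quad \theta_4=du_4+u_1du_2,\quad
\theta_5=du_5+u_1du_3,\quad \theta_6=du_6+u_2du_3$$
descends to the closed nilmanifold $N=\mathbb Z^6\backslash\mathbb R^6$. The
nondegenerate form $\Omega_N=2\theta_1\theta_6+\theta_2\theta_5-\theta_3\theta_4$
satisfies
$$d\Omega_N=(-2+1+1)\,\theta_1\theta_2\theta_3=0,\qquad
\theta_1\Omega_N=\theta_1\theta_2\theta_5-\theta_1\theta_3\theta_4
=d(\theta_4\theta_5).$$
The class $a=[\theta_1]$ is nonzero, since $\theta_1$ has no zeros. Let $n\geq4$
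and $M=N\times\mathbb{CP}^{n-3}$, with $\Omega=\Omega_N+\sigma$, where $\sigma$
is the Fubini--Study form. Then $\tau^la=a\times[\sigma]^l$, so $\tau a\neq0$
and $\tau^{n-2}a=0$. Thus (\ref{crit}) fails for $r=2$, $k=1$, $p=n-2$, and
$E_2\neq E_\infty$.
\end{example}

\subsection{Harmonic manifolds}

Brylinski's codifferential is $\delta=[\bot,d]$ (see \cite{Bry}). A form $\eta$
is \emph{harmonic} if $d\eta=\delta\eta=0$, that is, if $\eta$ and $\bot\eta$
are closed. The manifold is \emph{harmonic} if every cohomology class contains
such a form. The following criterion is due to Mathieu \cite{Mat}. For
completeness we include a proof, which is essentially that of Yan \cite{Yan}.

\begin{proposition}\label{mat}
$M$ is harmonic iff all the maps $\tau^p\colon H^{n-p}\to H^{n+p}$ are onto.
\end{proposition}

\begin{pf}
The standard relation $[\bot,\top]=n-k$ on $\Lambda^k$ yields
$[\bot,\top^p]=p(n-k-p+1)\top^{p-1}$. Write a harmonic form of degree $n+p$,
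$p\geq1$, as $\top^p\omega$. Then $\top^pd\omega=0$ and
$\top^pd\bot\omega+p\top^{p-1}d\omega=0$. Applying $\top$ to the second equation
and using Proposition~\ref{lin}(a), we get $d\bot\omega=0$, and then
$d\omega=0$. So the class of the form lies in $\im\tau^p$.

Conversely, let all $\tau^p$ be onto, and let $\omega\in\Lambda^{n-p}$,
$p\geq0$, be closed. By the hypothesis and Proposition~\ref{lin}(a),
$\top^{p+1}\omega=\top^{p+2}\omega'+d\top^{p+1}\gamma$ with $\omega'$ closed. By
Proposition~\ref{lin}(c), the closed form $\omega-\top\omega'-d\gamma$ is
effective. By induction every class of degree $\leq n$, and hence every class,
is represented by a sum of forms $\top^lw$ with $w$ closed and effective. These
are harmonic by the formula for $[\bot,\top^l]$.
\end{pf}

Let $\tau_2^p$ be the map induced by $\top^p$ on $E_2$. We now recover Theorem~5
of \cite{DV}.

\begin{theorem}
Let $M$ be closed. Then $M$ is harmonic iff the maps
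$\tau_2^{n-q}\colon E_2^{0,q}\to E_2^{n-q,n}$, $0\leq q\leq n$, are all
bijective.
\end{theorem}

\begin{pf}
Put $F^p=\Lambda$ for $p<0$ and $D=\bigoplus_pH(F^p)$. In terms of (\ref{pair})
we have $d_1=j\partial$, so $E_2=\partial^{-1}(\im i)/j(\ker i)$. Hence the
sequence
$$0\to D/(\im i+\ker i)\to E_2\to\im i\cap\ker i\to0$$
is exact. For $q=n$ the map in the statement is the identity, so let $p=n-q>0$.
By Proposition~\ref{HF} and the surjectivity of $\tau^p\colon C^q\to H^{n+p}$
(Theorem~\ref{main}), this sequence in bidegrees $(0,q)$ and $(p,n)$ gives the
rows of the commutative diagram
$$\begin{array}{ccccccccc}
0&\to&H^q/\tau H^{q-2}&\to&E_2^{0,q}&\to&\tau H^{q-3}\cap\ker\tau&\to&0\\
&&\downarrow{\scriptstyle\tau^p}&&\downarrow{\scriptstyle\tau_2^p}&&\downarrow&&\\
0&\to&H^{n+p}/\tau^{p+1}H^{q-2}&\to&E_2^{p,n}&\to&
\tau H^{q-3}\cap\ker\tau^{p+1}&\to&0.
\end{array}$$
The right vertical arrow is an inclusion. So if the middle arrow is onto, the
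left one is onto too, and $H^{n+p}=\tau^pH^q$. Conversely, if all the maps
$\tau^p\colon H^{n-p}\to H^{n+p}$ are onto, they are bijective by Poincar\'e
duality. Then the left arrow is bijective and both groups on the right vanish,
so $\tau_2^p$ is bijective. It remains to apply Proposition~\ref{mat}.
\end{pf}

\end{document}
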